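# Exact almost sure uniform errors of local-linear estimators for functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pooled local-linear estimators of the mean and covariance of a random curve observed with noise at random times. The number of observations on each curve is arbitrary. We first give, for every sampling plan, a necessary and sufficient condition for a prescribed almost sure uniform rate to hold under $p$ moments. We then determine the uniform error to first order. It is the maximum of the absolute complete-data error plus an explicit deterministic envelope. In particular, the term $(\log n/n)^{1/2}$ in the covariance bound of Li and Hsing (2010) becomes $(\log\log n/n)^{1/2}$ under their own hypotheses, and the resulting order is exact. Three moments of the noise suffice for the optimized covariance rate at every sampling frequency, and for sparse data fewer do not. A first-order formula is also obtained for eigenfunctions.

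*Key words:* almost sure convergence, functional data, law of the iterated logarithm, local polynomial, principal components.

## 1. Introduction

Most methods for functional and longitudinal data start from estimates of a mean and a covariance function. A standard way to obtain them is to pool the observations from all curves and smooth them locally; see Yao, Müller and Wang (2005) and Hall, Müller and Wang (2006).

Li and Hsing (2010) proved almost sure uniform bounds for such estimators, allowing any number of observations per curve. Zhang and Wang (2016) extended the bounds to general weights. Zhou, Wei and Yao (2025) introduced a double truncation that covers more sampling schemes. Im and Jeon (2026) obtained bounds in probability, with explicit truncation terms, for local-constant smoothers on manifolds. These results are upper bounds under sufficient moment conditions, and their parametric term is $(\log n/n)^{1/2}$.

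More precise results concern other modes of convergence. For curves sampled on a common grid, Berger and Holzmann (2024) and Holzmann and Wilk (2026) give optimal rates in the supremum norm. For spline estimators, Cai and Hu (2024) and Cai, Li and Hu (2026) approximate the distribution of the studentized maximal deviation by that of a Gaussian supremum.

For independent observations, the almost sure uniform error of a kernel estimator is known with its constant [Stute (1982), Einmahl and Mason (2000)]. For completely observed curves it is given by the compact law of the iterated logarithm (LIL) [Kuelbs (1977)]. Discretely observed curves lie between these cases, and we know of no exact almost sure law for them. This paper gives such a law and determines exactly how the moments, the bandwidth and the sampling plan must be related.

Section 2 describes the model and the estimators. Section 3 states and discusses the results, and Section 4 contains the proofs.

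## 2. Model and methodology

Let $X$ be a process on $[0,1]$ with continuous paths. Put $\mu=EX$, $Z=X-\mu$, $C=E(X\otimes X)$ and $R=E(Z\otimes Z)$, where $(X\otimes X)(s,t)=X(s)X(t)$. The supremum norm is $\|\cdot\|$. Let
$$Y_{ij}=X_i(T_{ij})+U_{ij},\qquad i,j\ge1.$$
The $X_i$ are copies of $X$, the $T_{ij}$ have density $f$, and the $U_{ij}$ are copies of a variable $U$ with mean zero and variance $\sigma^2$. All these variables are independent. At stage $n$ we observe $(T_{ij},Y_{ij})$ for $i\le n$ and $j\le m_{in}$. The *sampling plan* $(m_{in})$ is any deterministic array with $m_{in}\ge2$.

We treat the mean ($d=1$) and the covariance ($d=2$) together. Write $O_{ij}=(T_{ij},U_{ij})$. Let $O=(T,U)$ and $O'=(T',U')$ be two generic observations on $X$, with responses $Y,Y'$. Put $N_{in1}=m_{in}$ and $N_{in2}=m_{in}(m_{in}-1)$. For a function $g$ of a curve and $k$ observations, said to be of order $k$, define
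$$\mathbb U_ng=\frac1n\sum_{i=1}^n\frac1{N_{ink}}\sum_{j_1,\dots,j_k\ \mathrm{distinct}}g(X_i,O_{ij_1},\dots,O_{ij_k}).$$

Let $K$ be a kernel, $h=h_n$ a bandwidth and $x\in[0,1]^d$. If $d=1$, set $u=(T-x)/h$ and $\mathbf Y=Y$. If $d=2$, set $u=\{(T,T')-x\}/h$ and $\mathbf Y=YY'$. With $\mathbf K(u)=\prod_lK(u_l)$ and $z=(1,u_1,\dots,u_d)^\top$, let
$$\widehat M_x=\mathbb U_n\{h^{-d}\mathbf K(u)zz^\top\},\qquad \widehat b_x=\mathbb U_n\{h^{-d}\mathbf K(u)z\mathbf Y\}.\tag{2.1}$$
The local-linear estimator of $\Theta_1=\mu$ or $\Theta_2=C$ is $\widehat\Theta_d(x)=\mathsf e^\top\widehat M_x^{-1}\widehat b_x$, where $\mathsf e$ is the first unit vector. We set it to zero if $\widehat M_x$ is singular. Finally, $\widehat R=\widehat C-\widehat\mu\otimes\widehat\mu$. These are the estimators of Li and Hsing (2010). Unless stated otherwise, $\widehat C$ and $\widehat\mu$ use the same bandwidth in $\widehat R$.

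Let $\vartheta=\mu$ if $d=1$ and $\vartheta=R$ if $d=2$. We use three versions of it:

- $\widehat\vartheta$ is the estimator above.
- $\vartheta_h$ is obtained by replacing $\widehat M_x,\widehat b_x$ by their expectations $M_x,b_x$. If $\mu$ and $\Theta_d$ have bounded second derivatives, then $\|\vartheta_h-\vartheta\|=O(h^2)$, since the fit reproduces affine functions.
- $\bar\vartheta_n$ is the sample mean or covariance of the complete curves $X_1,\dots,X_n$.

The equivalent kernel at $x$ is
$$W_x(u)=\mathsf e^\top(M_x^0)^{-1}z\,\mathbf K(u)1\{x+hu\in[0,1]^d\},\qquad M_x^0=\int_{x+hu\in[0,1]^d}\mathbf K(u)zz^\top du.$$
Call $s$ *interior* if $h\le s\le1-h$, and let $\iota_s$ be the indicator of this. Then $\int W_x=1$, and $W_s=K$ for interior $s$. Also $\int W_{s,t}\,du_2=W_s$, and $W_{s,t}=W_s\otimes W_t$ if $s$ or $t$ is interior. Put $\kappa=\int K^2$, $\kappa_s=\int W_s^2$ and $\kappa^*=\sup_s\kappa_s$. For $h\le1/2$, $\kappa^*$ depends only on $K$.

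## 3. Asymptotic theory

Let $\gamma_{nk}=(n^{-1}\sum_iN_{ink}^{-1})^{-1}$, and define
$$\ell_n=\Big(\frac{\log\log n}{n}\Big)^{1/2},\qquad v_{nd}^2=\sum_{k=1}^d\frac1{n\gamma_{nk}h^k},\qquad r_{nd}=\ell_n+v_{nd}(\log n)^{1/2}.$$
Fix $p>2$. Finitely many initial stages are discarded throughout. The assumptions are as follows.

**(A1)** $f$ is continuous and positive on $[0,1]$. $K$ is a symmetric density of bounded variation, supported on $[-1,1]$.

**(A2)** For some $c_0\in(0,1)$, $n^{-1/c_0}\le h\le n^{-c_0}$ and $n(h\min_im_{in})^d\ge n^{c_0}$.

**(A3)** $E\|X\|^{dp}<\infty$ and $E|U|^p<\infty$.

**(A4)** $\|D_{nk}\|=o_P(\ell_n)$ for $k\le d$, where $D_{nk}=n^{-1}\sum_iX_i^{\otimes k}-\Theta_k$.

Given (A3), condition (A4) is equivalent to the compact LIL for the complete curves [Kuelbs (1977); Ledoux and Talagrand (1991), Chapter 8]. That is, $D_{nk}/\ell_n$ almost surely approaches, and clusters throughout, a deterministic compact set of continuous functions. The largest norm in this set is $\sqrt2\max_x\operatorname{sd}\{X^{\otimes k}(x)\}$. The same then holds for $\bar\vartheta_n-\vartheta$, with $Z^{\otimes d}$ in place of $X^{\otimes k}$. We show in Section 4.2 that (A4) is automatic when $\mu$ and $R$ have bounded second derivatives.

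### 3.1. Convergence rates in mean and covariance estimation

A *scale* is a positive sequence $\rho_n\to0$ with $r_{nd}=O(\rho_n)$. Define
$$w_{ink}=\frac1{n\rho_n(m_{in}h_n)^k},\qquad L_{ik}(y)=\sup\{m_{in}:n\ge i,\ w_{ink}\ge1/y\},$$
with $\sup\emptyset=0$. Thus $w_{ink}$ is the weight, relative to $\rho_n$, of one observation ($k=1$) or one pair ($k=2$). Consider the conditions

**(H)** $\ \sup_{y>0}y^{-p}\sum_{i\ge1}L_{ik}(y)^k<\infty$ for $1\le k\le d$;

**(H₀)** (H) holds, and $\max_{i\le n,\,k\le d}w_{ink}\to0$.

**Theorem 3.1.** *Assume (A1) and (A2), and let $\rho_n$ be a scale. Then*
$$\|\widehat\vartheta-\vartheta_h\|=O(\rho_n)\quad\text{a.s.}\tag{3.1}$$
*holds for all laws of $X$ and $U$ satisfying (A3) and (A4) if and only if (H) holds.*

The corollary makes (H) explicit. Recall the hypotheses (C1)–(C6) of Li and Hsing (2010). They include (A1) and bounded second derivatives of $\mu$ and $R$. For $(d,h)=(1,h_\mu)$ and $(2,h_R)$, each with its own $p>2$, they also require
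$$E\|X\|^{dp}+E|U|^{dp}<\infty,\qquad h\to0,\qquad(\log n/n)^{1-2/p}=o\{h^{2d}(1+nv_{nd}^2)\}.\tag{3.2}$$
Under them, that paper proves $\|\widehat\Theta_d-\Theta_d\|=O\{h^2+(\log n/n)^{1/2}+v_{nd}(\log n)^{1/2}\}$ a.s.

**Corollary 3.2.** *Let $m_n\le\min_im_{in}$ be a nondecreasing sequence of positive integers, and put $J_{nd}=\sum_{k\le d}(nm_n^k)^{1/p-1}h^{-k}$.*

*(a) If $J_{nd}=O(\rho_n)$, then (H₀) holds. If $m_{in}=m_n$ for all $i$, then each of (H) and (H₀) is equivalent to $J_{nd}=O(\rho_n)$.*

*(b) Under (C1)–(C6) of Li and Hsing, almost surely,*
$$\|\widehat\mu-\mu\|=O\{h_\mu^2+r_{n1}(h_\mu)\},\qquad\|\widehat R-R\|=O\{h_\mu^2+r_{n1}(h_\mu)+h_R^2+r_{n2}(h_R)\}.$$

*(c) Assume (A1), (A3) with $p=2+d/2$, and bounded second derivatives of $\mu$ and $R$. Let*
$$\rho_n=\ell_n+\sum_{k\le d}\Big(\frac{\log n}{nm_n^k}\Big)^{2/(4+k)},\qquad h\asymp\rho_n^{1/2}.$$
*Then $\|\widehat\vartheta-\vartheta\|=O(\rho_n)$ a.s. If $m_{in}=m_n\le n^{1/4}$, this statement is false for every smaller $p>2$.*

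**Discussion.**

1. Condition (H) is modeled on the counting criterion of Jamison, Orey and Pruitt (1965) for weighted strong laws. Theorem 3.1 needs no monotonicity or regular variation of $h_n$ or $m_{in}$.

2. For the covariance, part (c) uses $E|U|^3<\infty$. For sparse data, (3.2) requires more than six moments, and the bound of Im and Jeon (2026) requires six. For dense data with $m_n^{-1}\lesssim h\lesssim(\log n/n)^{1/4}$, (3.2) with $d=2$ fails for every $p$.

3. The rate in (c) equals the complete-data rate $\ell_n$ exactly when $m_n\gtrsim n^{1/4}\log n/(\log\log n)^{5/4}$.

### 3.2. Exact constants

Put $\lambda_n=\{2\log(1/h)\}^{1/2}$. For $d=1$ define the envelope
$$\Gamma_n(t)=\iota_t\lambda_n\Big[\frac{\kappa\{R(t,t)+\sigma^2\}}{n\gamma_{n1}hf(t)}\Big]^{1/2}.$$
For $d=2$ let
$$a(s,t)=\frac{\operatorname{var}[\{X(s)+U\}Z(t)]}{f(s)},\qquad q(s,t)=\frac{\operatorname{var}[\{X(s)+U\}\{X(t)+U'\}]}{f(s)f(t)}.$$
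Define $\alpha_1,\alpha_2,\alpha_3\ge0$ by
$$\alpha_1^2=\frac{\kappa_sa(s,t)}{n\gamma_{n1}h},\qquad\alpha_2^2=\frac{\kappa_ta(t,s)}{n\gamma_{n1}h},\qquad\alpha_3^2=\frac{\kappa_s\kappa_tq(s,t)}{n\gamma_{n2}h^2},$$
and set
$$\Gamma_n(s,t)=\lambda_n\max\Big\{\sum_{l=1}^3\alpha_ly_l:\ y_1^2\le\iota_s,\ y_2^2\le\iota_t,\ \sum_{l=1}^3y_l^2\le\iota_s+\iota_t\Big\}.\tag{3.3}$$
If both coordinates are interior and $\alpha_1\ge\alpha_2$, then
$$\frac{\Gamma_n}{\lambda_n}=\begin{cases}\{2(\alpha_1^2+\alpha_2^2+\alpha_3^2)\}^{1/2},&\alpha_1^2\le\alpha_2^2+\alpha_3^2,\\ \alpha_1+(\alpha_2^2+\alpha_3^2)^{1/2},&\text{otherwise.}\end{cases}\tag{3.4}$$

The almost sure constant requires that the plan not change too erratically with $n$. Set $N_{ink}^{-1}=0$ for $i>n$.

**(S)** For each $\delta>0$, the integers in $[N,2N)$ can be split into $N^{o(1)}$ classes such that, for $n,n'$ in one class and $k\le d$,
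$$\sum_i|N_{ink}^{-1}-N_{in'k}^{-1}|\le\delta\sum_iN_{ink}^{-1}.$$

This holds if $m_{in}=m_i$ for an arbitrary sequence $(m_i)$: classify $n$ by the values of $\sum_{i\le n}N_{ink}^{-1}$ on a geometric grid. It also holds if $m_{in}=m_n$ is polynomially bounded: classify by $n$ and $m_n$ in the same way.

**Theorem 3.3.** *Assume (A1)–(A4), and let $\rho_n$ be a scale satisfying (H₀).*

*(a) For every sampling plan, almost surely,*
$$\|(\widehat\vartheta-\vartheta_h)-(\bar\vartheta_n-\vartheta)\|=O\{v_{nd}(\log n)^{1/2}\}+o(\rho_n),$$
$$\|\widehat\vartheta-\vartheta_h\|\ge\sup_{x\in[h,1-h]^d}\{|\bar\vartheta_n(x)-\vartheta(x)|+\Gamma_n(x)\}-o(\rho_n).$$

*(b) Under (S), almost surely,*
$$\|\widehat\vartheta-\vartheta_h\|=\sup_{x\in[0,1]^d}\{|\bar\vartheta_n(x)-\vartheta(x)|+\Gamma_n(x)\}+o(\rho_n).\tag{3.5}$$
*Without (S), (3.5) holds with remainder $o_P(\rho_n)$, and the almost sure version can fail.*

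*(c) Suppose $\mu$ and $\Theta_d$ are twice continuously differentiable and $h^2=O(\rho_n)$. Then (b) remains true if the bias $\vartheta_h-\vartheta$ is added inside the norm on the left and inside the absolute value on the right.*

**Corollary 3.4.** *Assume (A1)–(A4), and (H₀) with $\rho_n=r_{nd}$. Let $\varsigma=\max_x\operatorname{sd}\{Z^{\otimes d}(x)\}$. The following hold almost surely.*

*(a) If $\sigma,\varsigma>0$, then $0<\limsup\|\widehat\vartheta-\vartheta_h\|/r_{nd}<\infty$.*

*(b) If $v_{nd}(\log n)^{1/2}=o(\ell_n)$, then $\limsup\|\widehat\vartheta-\vartheta_h\|/\ell_n=\sqrt2\,\varsigma$.*

*(c) If $d=2$, $m_{in}=m_n$, $m_nh\to\infty$ and $m_nh=o(\log n/\log\log n)$, then*
$$\lambda_n^{-1}(nm_nh)^{1/2}\|\widehat R-R_h\|\to\kappa^{1/2}\max_{s,t}\{a(s,t)^{1/2}+a(t,s)^{1/2}\}.$$

*(d) If $d=2$, $m_{in}=m_n$ and $m_nh\to0$, then*
$$\lambda_n^{-2}nm_n(m_n-1)h^2\|\widehat R-R_h\|^2\to\max\Big\{2\kappa^2\max_{s,t}q(s,t),\ \kappa\kappa^*\max_{s\in\{0,1\},\,t}q(s,t)\Big\}.$$

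**Discussion.**

1. The sampling error of $\widehat R$ consists of a row effect, a column effect and an interaction. Expression (3.3) is the maximal energy of a nonhierarchical random energy model of the kind introduced by Bolthausen and Kistler (2006). Its three terms are of equal order when $m_nh\asymp1$.

2. The boundary does not affect the sampling constant for the mean, but it can determine the constant for the covariance. For the uniform kernel, $\kappa=1/2$ and $\kappa^*=4$. If $q$ is constant, the error in (d) is twice as large along the edges of the square as in its interior.

### 3.3. Convergence rates in FPCA

Let $\omega>0$ be a simple eigenvalue of $R$, with unit eigenfunction $\psi$. Let $\widehat\psi$ and $\bar\psi_n$ be the corresponding eigenfunctions of $\widehat R$ and $\bar R_n$, signed to have nonnegative inner product with $\psi$. Put
$$H_s=[\{X(s)+U\}Y'-C(s,T')]\psi(T')/f(T'),$$
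$$\Gamma_n^\psi(s)=\frac{\iota_s\lambda_n}{\omega}\Big[\frac{\kappa}{nhf(s)}\Big(\frac{\operatorname{var}[\{X(s)+U\}\langle Z,\psi\rangle]}{\gamma_{n1}}+\frac{E\operatorname{var}(H_s\mid X,U)}{\gamma_{n2}}\Big)\Big]^{1/2}.$$

**Theorem 3.5.** *Assume (A1)–(A3) with $d=2$, and bounded second derivatives of $\mu$ and $R$. Let $\rho_n'$ be a scale satisfying (H) for $d=2$, and $\rho_n$ a scale satisfying (H₀) for $d=1$. Then $\|\widehat\psi-\psi\|=O(\rho_n+h^2+\rho_n'^2)$ a.s. If (S) holds for $d=2$, then almost surely*
$$\|\widehat\psi-\psi\|=\sup_s\{|\bar\psi_n(s)-\psi(s)|+\Gamma_n^\psi(s)\}+o(\rho_n)+O(h^2+\rho_n'^2).$$

**Discussion.**

1. Under (A2) and (3.2) with $d=2$, one may take $\rho_n=r_{n1}$ and $\rho_n'=r_{n2}$. For a common bandwidth, this sharpens Theorem 3.6(c) of Li and Hsing (2010).

2. We do not treat unequal weights for the curves, the endpoint $p=2$, or exact laws for eigenvalues and for $\sigma^2$. For the mean alone, the bound of Li and Hsing needs no path regularity, whereas ours uses continuity and (A4).

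## 4. Proofs

The notation $\lesssim$ hides constants that do not depend on $n$, $i$ or $x$. The symbol $\varpi_n$ denotes a nonnegative random sequence that is a.s. $O(\rho_n)$ under (H) and a.s. $o(\rho_n)$ under (H₀). Put $A=1+\|X\|$ and $V=1+|U|$, and define $A_i$ and $V_{ij}$ likewise.

### 4.1. Proof of Theorem 3.1

Until the proof of necessity, assume (A1)–(A4) and (H). Define the sampling error
$$\mathbb S_ng=\mathbb U_n\{g-E(g\mid X)\}.$$
For $g$ of order two, let $g_{(1)}=E(g\mid X,O)$, $g_{(2)}=E(g\mid X,O')$ and $g^\circ=g-g_{(1)}-g_{(2)}+E(g\mid X)$. The conditional Hoeffding decomposition is
$$\mathbb S_ng=\mathbb S_ng_{(1)}+\mathbb S_ng_{(2)}+\mathbb Q_ng,\qquad\mathbb Q_ng=\mathbb U_ng^\circ.$$
Terms $\mathbb Q_ng$ are uncorrelated with terms of order one. For orders one and two, respectively,
$$\operatorname{cov}(\mathbb S_ng,\mathbb S_n\tilde g)=\frac{E\operatorname{cov}(g,\tilde g\mid X)}{n\gamma_{n1}},\qquad\operatorname{cov}(\mathbb Q_ng,\mathbb Q_n\tilde g)=\frac{E\{g^\circ(\tilde g^\circ+\tilde g^{\circ\dagger})\}}{n\gamma_{n2}},\tag{4.1}$$
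where $\dagger$ interchanges $O$ and $O'$.

Call $g$ *local* if it has order $k\le d$ and, for some intervals $I_l$ of length $4h$,
$$|g|\lesssim h^{-k}A^d\prod_{l\le k}V_l1(T_l\in I_l).$$
If $g$ is local of order two, then $g_{(1)}$ and $g_{(2)}$ are local.

Consider families $\mathcal F_n$ of sums $S=\sum_{i\le2n}\xi_i$, where $\xi_i$ is a centered function of $(X_i,O_{i1},O_{i2},\dots)$. Call them *regular* if, for some $c>0$,
$$\sum_i\sup_{\mathcal F_n}E\xi_i^2\lesssim\frac{\rho_n^2}{\log n},\qquad\sup_{\mathcal F_n}\sum_iE|\xi_i|^p\lesssim n^{-c}\rho_n^p,\qquad\sup_{\mathcal F_n}\max_i|\xi_i|\le\varpi_n.\tag{4.2}$$
Regularity is preserved by averaging and by linear combinations of boundedly many terms with bounded coefficients. These terms may come from stages $n'\in[n/2,2n]$ with $\rho_{n'}\asymp\rho_n$.

**Lemma 1.** *The sums $\mathbb S_ng$ with $g$ local form regular families, and $\operatorname{var}(\mathbb S_ng)\lesssim v_{nd}^2$.*

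*Proof.* Write $m=m_{in}$ and $\nu=mh$. The Hoeffding decomposition gives $E\xi_i^2\lesssim n^{-2}\sum_{k\le d}\nu^{-k}$. This proves both statements about variances.

*The $p$th moments.* Let $\zeta_j=V_{ij}1(T_{ij}\in I_1)$, and define $\zeta_j'$ with $I_2$. Rosenthal's inequality for nonnegative variables gives $E(\sum_j\zeta_j)^p\lesssim\nu^p+\nu$. The sum $\sum_{j\ne l}\zeta_j\zeta_l'$ is four times the average, over subsets $\mathcal J\subset\{1,\dots,m\}$, of
$$\Big(\sum_{j\in\mathcal J}\zeta_j\Big)\Big(\sum_{l\notin\mathcal J}\zeta_l'\Big).$$
The two factors are independent, so the $p$th moment of the sum is $\lesssim(\nu^p+\nu)^2$. Hence $E|n\xi_i|^p\lesssim1+\nu^{d(1-p)}$, and
$$\rho_n^{-p}\sum_iE|\xi_i|^p\lesssim n^{1-p/2}+h^d\sum_{i:\,m_{in}h\le1}m_{in}^dw_{ind}^p.$$
By (H) the weights are bounded above, and those in the last sum are at least $1/n$. Again by (H), each dyadic range of weights contributes $O(1)$. The last term is therefore $O(h^d\log n)$.

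*Observations in one window.* Let $\eta=1/(4p)$. We claim that there is an integer $L$ with the following property, almost surely for large $n$. For every $i\le n$ and every interval $I$ of length $4h$, after deleting at most $L$ indices,
$$\sum_{j\le m}V_{ij}1(T_{ij}\in I)\lesssim\nu+m^\eta.\tag{4.3}$$
It suffices to consider $O(1/h)$ fixed intervals of length $8h$. Let $\zeta_j$ denote the summands for one of them.

If $m\le h^{-1/2}$, the probability of $L$ or more nonzero summands is $O(h^{L/2})$. Otherwise put $y_0=\nu+m^\eta$, so that
$$y_0^{-2}\sum_jE\zeta_j^2\lesssim m^{-\eta}\le h^{\eta/2}.$$
The probability that $L$ summands exceed $y_0$ is then $O(h^{\eta L/2})$. By Bennett's inequality, so is the probability that $\sum_j\zeta_j1(\zeta_j\le y_0)$ exceeds its mean, which is $O(\nu)$, by $Ly_0$. For large $L$, a union bound and the Borel–Cantelli lemma prove (4.3).

*The largest term.* Let $V_{in}^{(k)}$ be the largest product of $k$ of the variables $V_{i1},\dots,V_{im}$ with distinct indices, and let $V_{in}^{(0)}=1$. Separating the deleted indices in each window gives
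$$\frac{|\xi_i|}{\rho_n}\lesssim\frac{A_i^d}{n\rho_n}+A_i^d\sum_{k\le d}w_{ink}\{V_{in}^{(k)}+m_{in}^{2\eta}V_{in}^{(k-1)}\}.\tag{4.4}$$
The first term tends to zero uniformly, because $\max_{i\le n}A_i^d=o(n^{1/p})$ a.s.

Fix $k$. To each curve $i$ and each $k$-tuple of distinct indices, attach as coefficient the supremum of $w_{ink}$ over the stages at which the tuple is observed. By (H), $O(y^p)$ of these coefficients exceed $1/y$.

To each $(k-1)$-tuple attach instead the supremum of $m_{in}^{2\eta}w_{ink}$. If this quantity exceeds $1/y$ at a stage with $2^l\le m_{in}<2^{l+1}$, then $L_{ik}(2^{2\eta(l+1)}y)\ge2^l$. By (H), this happens for $O(2^{-lk+l/2}y^p)$ curves, each contributing $O(2^{l(k-1)})$ tuples. Summing over $l$ again gives $O(y^p)$.

Each coefficient multiplies a variable $A_i^d\prod V_{ij}$. For tuples of a given length these variables have a common law with finite $p$th moment. The counting bounds thus show that the expected number of products exceeding any $\delta>0$ is finite. The coefficients are bounded, so (4.4) is a.s. bounded.

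Finally, (H) gives $m_{in}\lesssim w_{ink}^{-p}$, so $m_{in}^{2\eta}w_{ink}\lesssim w_{ink}^{1/2}$. Under (H₀), the stage-$n$ contribution of each of the finitely many exceptional tuples therefore tends to zero. Then (4.4) tends to zero uniformly in $i$. ∎

The next lemma uses a truncation in the style of Fuk and Nagaev (1971).

**Lemma 2.** *Let $\mathcal F_n$ be regular and of polynomial size, say $|\mathcal F_n|\le n^{C_1}$. Uniformly over $S\in\mathcal F_n$:*

*(a) $|S|\le\operatorname{sd}(S)\{2(C_1+2)\log n\}^{1/2}+\varpi_n$;*

*(b) $|S|\le\operatorname{sd}(S)(2\log|\mathcal F_n|)^{1/2}+\varpi_n$, if $n$ is restricted to a set with $N^{o(1)}$ elements in $[N,2N)$.*

*Proof.* Let $\tau_n=\rho_nn^{-c/(2p)}$, so that $\sum_iE|\xi_i/\tau_n|^p\lesssim n^{-c/2}$. Let $\tilde\xi_i$ be $\xi_i1(|\xi_i|\le\tau_n)$ minus its mean, and put $\tilde S=\sum_i\tilde\xi_i$.

For a given sum, the probability that $L$ terms exceed $\tau_n$ in absolute value is $O(n^{-cL/2})$. For large $L$, almost surely no sum in $\mathcal F_n$ has that many once $n$ is large. Each such term is at most $\varpi_n$, and the total centering is $o(\tau_n)$. Hence
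$$\max_{\mathcal F_n}|S-\tilde S|\le\varpi_n,\qquad\operatorname{sd}(S-\tilde S)=o(\tau_n),\qquad\operatorname{sd}(\tilde S)\le\operatorname{sd}(S).\tag{4.5}$$
Bernstein's inequality gives $P\{|\tilde S|>\operatorname{sd}(S)\sqrt{2y}+\tau_ny\}\le2e^{-y}$. For (a), take $y=(C_1+2)\log n$. For (b), take $y=\log|\mathcal F_n|+\delta\log n$, note that $n^{-\delta}$ is summable over the given set, and let $\delta\downarrow0$. ∎

Partition $[0,1]$ into polynomially many intervals of length at most $h^4n^{-4}$, with $\iota$ constant on each. Call their products *cells*. Fix one point in each cell, and let $x^*$ be that point for the cell containing $x$.

**Lemma 3.** *Let $g_x$ be an entry of either integrand in (2.1), of order at most $d$. Then*
$$\sup_x|\mathbb S_ng_x-\mathbb S_ng_{x^*}|\le\varpi_n,\qquad\sup_x|\mathbb U_ng_x-Eg_x|=O(\rho_n)\quad\text{a.s.}$$

*Proof.* Each function $u^lK(u)$ has bounded variation. Its variation over a moving interval of length $\delta$ is bounded, and has integral $O(\delta)$. So on each cell $|g_x-g_{x^*}|\le\bar g$ for a local $\bar g$ with $E\bar g^2\lesssim n^{-4}$ and $E(\bar g\mid X)\lesssim n^{-4}A^d$. Now
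$$|\mathbb S_n(g_x-g_{x^*})|\le\mathbb S_n\bar g+\frac2n\sum_iE(\bar g\mid X_i).$$
Lemmas 1 and 2(a) give the first claim, and then $\sup_x|\mathbb S_ng_x|=O(\rho_n)$. The remaining part of $\mathbb U_ng_x-Eg_x$ is either zero or an integral of $D_{nk}$ against a measure of bounded total variation. It is therefore $O(\ell_n)$. ∎

*Proof of sufficiency.* By (A1), the matrices $M_x$ are uniformly positive definite, and the $b_x$ are bounded. Lemma 3 gives $\|\widehat\Theta_k-\Theta_{k,h}\|=O(\rho_n)$ for $k\le d$, and (3.1) follows. ∎

*Proof of necessity.* We first control the denominators without (H). By (A2), $n^{-c_0/3}$ is a scale. For this scale, $w_{ink}\ge1/y$ bounds both $n$ and $m_{in}$ by powers of $y$, so (H) holds with some large exponent. Lemma 3, applied with $X\equiv U\equiv0$, gives $\sup_x|\widehat M_x-M_x|\to0$ a.s. Writing $f(x)=\prod_lf(x_l)$, we obtain for interior $x$
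$$\widehat\Theta_d(x)=\mathbb U_n[\{1+o(1)\}h^{-d}\mathbf K(u)\mathbf Y]/f(x).\tag{4.6}$$
The $o(1)$ is uniform and depends only on the observation times. When $d=2$, the same holds for $\widehat\mu$.

Suppose (H) fails for some $k\le d$. For each $l\ge1$ there are $y_l>0$ and finitely many curves $i$, with stages $n_i$, such that
$$w_{in_ik}\ge1/y_l,\qquad\Sigma_l:=\sum_im_{in_i}^k\ge2^{kl}(ly_l)^p.$$
Put $\pi_l=\Sigma_l^{-1/k}$ and $t_l=(ly_l)^{1/k}$, so that $t_l^p\pi_l\le2^{-l}$. Let $U$ be symmetric with $|U|=\sup_lt_l1(\Upsilon\le\pi_l)$, where $\Upsilon$ is uniform on $[0,1]$. Then $E|U|^p\le1$. Write $U_{ij}=\varepsilon_{ij}|U_{ij}|$ and take $X_i\equiv\varepsilon_i$, with independent random signs. Conditions (A3) and (A4) hold, and $\vartheta_h=\vartheta$.

If $m\ge2$ and $m\pi\le1$, then $P\{\mathrm{Bin}(m,\pi)\ge k\}\ge(m\pi)^k/16$. So, with probability at least $1-e^{-1/16}$, one of the chosen curves has $k$ distinct indices $j\le m_{in_i}$ with $|U_{ij}|\ge t_l$. Select such a curve and indices using only the $|U_{ij}|$, and write $n=n_i$, $m=m_{in}$. Then
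$$w_{ink}\prod_{\text{selected }j}|U_{ij}|\ge l.\tag{4.7}$$
Finitely many stages contain only finitely many such products. Hence, for every $n_0$, the probability of a selection with $n\le n_0$ tends to zero as $l\to\infty$. The times are independent of the selection. Outside an event of vanishing probability, therefore, (4.6) applies, and $[2h,1-2h]$ contains the selected times and at least half of the other times of curve $i$.

Condition on everything except the signs. For each $x$, $\widehat\vartheta(x)-\vartheta(x)$ is a polynomial of degree at most two in the signs. Fix $u_0$ with $K(u_0)>0$. There are two cases.

- If $k=d$, let the coordinates of $x$ be $T_{ij}-hu_0$ for the selected $j$. By (4.6), the coefficient of $\prod\varepsilon_{ij}$ is $\gtrsim\prod|U_{ij}|/\{n(mh)^d\}$. For $d=2$, the contribution of $\widehat\mu\otimes\widehat\mu$ is smaller by a factor $O(1/n)$.

- If $k=1$ and $d=2$, let $s=T_{ij}-hu_0$ and $K_h=h^{-1}K(\cdot/h)$. By integration, some interior $t$ has $\sum_{j'\ne j}K_h(T_{ij'}-t)\ge(m-1)/2$. Then
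$$\Lambda:=\sum_{j'\ne j}\{K_h(T_{ij}-s)K_h(T_{ij'}-t)+K_h(T_{ij'}-s)K_h(T_{ij}-t)\}\gtrsim m/h.$$
The coefficient of $\varepsilon_i\varepsilon_{ij}$ in $\widehat C(s,t)$ is $\gtrsim|U_{ij}|\Lambda/(nm^2)$. In $\widehat\mu(s)\widehat\mu(t)$ it is $O\{|U_{ij}|(\Lambda+h^{-2})/(nm)^2\}$, which is negligible because $nmh\to\infty$.

In both cases (4.7) gives a coefficient $\gtrsim l\rho_n$. A polynomial of degree at most two in random signs has $L^4$ norm at most three times its $L^2$ norm (Bonami's inequality). Its $L^2$ norm dominates each coefficient. The Paley–Zygmund inequality now gives $c>0$ such that, for every $n_0$ and all large $l$,
$$P\Big(\sup_{n\ge n_0}\|\widehat\vartheta-\vartheta_h\|/\rho_n\ge cl\Big)\ge c.$$
Hence (3.1) fails. ∎

### 4.2. Proof of Corollary 3.2

We first verify (A4) when $\mu$ and $R$ have bounded second derivatives. In that case $E\{X(s)-X(t)\}^2\lesssim(s-t)^2$. Dyadic chaining gives a continuous version of $X$, whose oscillation $\Omega_I$ on an interval $I$ satisfies $E\Omega_I^2\lesssim|I|^2$. Passing to this version changes the data only on a null set.

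For $d=2$, interpolation with (A3) gives $E\Omega_I^4\lesssim|I|^c$ for some $c>0$. The oscillation of $X\otimes X$ on $I\times I'$ is at most $\|X\|(\Omega_I+\Omega_{I'})$. So the classes $\{X^{\otimes k}(x)\}$, $k\le d$, have polynomial $L^2$ bracketing numbers. A class with finite bracketing integral satisfies the uniform central limit theorem [Ossiander (1987)], and (A4) follows.

(a) Suppose $J_{nd}\lesssim\rho_n$. Then
$$w_{ink}\lesssim(nm_n^k)^{-1/p}(m_n/m_{in})^k\to0.$$
If $w_{ink}\ge1/y$, then $nm_n^k\lesssim y^p$. Let $n^*$ be the last stage at which $w_{ink}\ge1/y$ for some $i$. By monotonicity, $L_{ik}(y)^k\lesssim y\,i^{-1/p}m_{n^*}^{k(1-1/p)}$ for $i\le n^*$. The sum over $i$ is $\lesssim y(n^*m_{n^*}^k)^{1-1/p}\lesssim y^p$.

Conversely, let $m_{in}=m_n$. Taking $y=1/w_{1nk}$ in (H) gives $nm_n^k\lesssim w_{1nk}^{-p}$ for $k\le d$. This says $J_{nd}\lesssim\rho_n$.

(b) We have $r_{nd}^2\gtrsim(1+nv_{nd}^2)/n$. So (3.2) gives $n^{1/p-1}h^{-d}=o(r_{nd})$, which is the condition in (a) with $m_n=2$. It also gives $nh^d\ge n^{2/p}$ for large $n$. For small $c_0<1/6$, both statements remain true when $h$ is replaced by $\min(h,n^{-c_0})$. The sufficiency proof then gives $\|\widehat\Theta_d-\Theta_d\|=O(h^2+r_{nd})$ along the stages with $h\le n^{-c_0}$. Along the other stages, the bound of Li and Hsing is already $O(h^2)$. Combining $d=1$ and $d=2$ proves (b).

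(c) Condition (A2) holds, and $r_{nd}\lesssim\rho_n$. For $k\le d$,
$$(nm_n^k)^{1/p-1}\le(nm_n^k)^{-(2+k)/(4+k)}\le\rho_n^{1+k/2},$$
so (a) applies. If $m_n\le n^{1/4}$, then $\rho_n\lesssim(nm_n^d)^{-2/(4+d)}\log n$. For $p<2+d/2$ this gives $J_{nd}/\rho_n\to\infty$, and the counterexample of Section 4.1 applies. ∎

### 4.3. Proofs of Theorem 3.3 and Corollary 3.4

From now on (H₀) holds, and $v=v_{nd}$. We start with a lower bound to accompany Lemma 2. Its first step is the smooth-maximum interpolation of Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2013).

**Lemma 4.** *Let $\mathcal F_n$ be regular, of polynomial size, and divided into $B_n\to\infty$ blocks. Suppose that, up to uniform entrywise errors $o(\rho_n^2/\log n)$, different blocks are uncorrelated and each block has the covariance matrix of a centered Gaussian vector $G_n$. Then*
$$\max_{S\in\mathcal F_n}S\ge E\max G_n-o(\rho_n)\quad\text{a.s.}$$

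*Proof.* By (4.5), we may use the truncated sums. Regard one block as a vector $\tilde S=\sum_i\tilde\xi_i$. For a fixed $b>0$, put
$$\beta=b\log n/\rho_n,\qquad F(y)=\beta^{-1}\log\sum_xe^{\beta y_x},\qquad\pi=\nabla F.$$
Then $0\le F(y)-\max y\lesssim\rho_n/b$, and
$$\sum_{x,x'}|\partial_x\partial_{x'}F|\le2\beta,\qquad|\nabla^3F[\xi,\zeta,\zeta]|\le2\beta^2\|\xi\|\sum_x\pi_x\zeta_x^2.$$
A shift of size $2\tau_n$ changes each $\pi_x$ by a bounded factor, since $\beta\tau_n\to0$.

Take $G_n$ independent of the data, and let $\Xi_r=\sqrt r\,\tilde S+\sqrt{1-r}\,G_n$. Gaussian integration by parts gives
$$2\frac{d}{dr}EF(\Xi_r)=\sum_ir^{-1/2}E\nabla F(\Xi_r)[\tilde\xi_i]-E\langle\nabla^2F(\Xi_r),\operatorname{cov}G_n\rangle.$$
Expand around $\Xi_r-\sqrt r\,\tilde\xi_i$, which is independent of $\tilde\xi_i$. The $i$th summand then differs from $E\langle\nabla^2F(\Xi_r),\operatorname{cov}\tilde\xi_i\rangle$ by $O\{\beta^2\tau_n\max_xE\tilde\xi_i(x)^2\}$. By (4.2), the derivative is therefore
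$$\beta\,o(\rho_n^2/\log n)+O(b^2\tau_n\log n)=o(\rho_n).$$
Letting $b\to\infty$ gives $E\max\tilde S=E\max G_n+o(\rho_n)$, uniformly over the blocks.

Let $\mathcal M$ be the average of the $B_n$ block maxima. It is itself a maximum of sums of independent centered terms bounded by $2\tau_n$, indexed by one choice from each block. These sums have variance at most $s_n^2=o(\rho_n^2/\log n)$. For such a maximum, the inequality of Klein and Rio (2005) gives
$$P(\mathcal M\le E\mathcal M-y)\le\exp\Big(-\frac{y^2}{2s_n^2+8\tau_nE\mathcal M+6\tau_ny}\Big).$$
Here $E\mathcal M=O(\rho_n)$, so the bound is summable for $y=\delta\rho_n$ and any $\delta>0$. The overall maximum is at least $\mathcal M$. ∎

*Proof of Theorem 3.3.*

**Step 1: linearization.** Let $\theta_x=M_x^{-1}b_x$. Then
$$\widehat M_x^{-1}\widehat b_x-\theta_x=\widehat M_x^{-1}\{(\widehat b_x-b_x)-(\widehat M_x-M_x)\theta_x\}.\tag{4.8}$$
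Both differences on the right are $O(\rho_n)$ by Lemma 3. By continuity, $M_x=f(x)M_x^0+o(1)$ and $\theta_x=\Theta_d(x)\mathsf e+o(1)$ uniformly. Hence
$$\widehat\Theta_d(x)-\Theta_{d,h}(x)=(\mathbb U_n-E)g_x+o(\rho_n),\qquad g_x=\frac{W_x(u)\{\mathbf Y-\Theta_d(x)\}}{h^df(x)}.$$
By the compact LIL,
$$(\mathbb U_n-E)g_x-\mathbb S_ng_x=\int W_x(u)\frac{f(x+hu)}{f(x)}D_{nd}(x+hu)\,du=D_{nd}(x)+o(\ell_n).$$
Expanding $\widehat\mu\otimes\widehat\mu$, we obtain
$$\widehat\vartheta-\vartheta_h=(\bar\vartheta_n-\vartheta)+S_n+o(\rho_n)\quad\text{uniformly, a.s.}\tag{4.9}$$
For $d=1$, $S_n(t)=\mathbb S_ng_t$. For $d=2$,
$$S_n(s,t)=P_n(s,t)+P_n(t,s)+Q_n(s,t),$$
where $P_n(s,t)=\mathbb S_n\{(g_{s,t})_{(1)}-\mu(t)g_s\}$ and $Q_n(s,t)=\mathbb Q_ng_{s,t}$.

The process $S_n$ is a combination of the sampling errors in Lemma 3, with bounded coefficients that vary by $o(1)$ on each cell. So $S_n(x)=S_n(x^*)+o(\rho_n)$. Also $\Gamma_n(x)=\Gamma_n(x^*)+o(\rho_n)$. Lemmas 1 and 2(a) now prove the first claim of (a).

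**Step 2: second moments.** Use path continuity and dominated convergence. Up to a uniform $L^2$ error $o(h^{-k/2})$, where $k$ is the order, the integrands of $S_n(t)$, $P_n(s,t)$ and $Q_n(s,t)$ are, respectively,
$$\begin{gathered}\frac{W_t(u)}{hf(t)}\{Z(t)+U\},\qquad\frac{W_s(u_1)}{hf(s)}[\{X(s)+U\}Z(t)-R(s,t)],\\ \frac{W_{s,t}(u)}{h^2f(s)f(t)}[\{X(s)+U\}\{X(t)+U'\}-C(s,t)].\end{gathered}\tag{4.10}$$
The conditional centerings have $L^2$ norm $O(h^{-(k-1)/2})$ and are included in the error. By (4.1), the following hold up to $o(v^2)$.

- For $d=1$, $\operatorname{var}S_n(t)=\Gamma_n(t)^2/\lambda_n^2$ at interior points. Values at points more than $2h$ apart are uncorrelated.
- $\operatorname{cov}\{P_n(s,t),P_n(s',t')\}$ equals $\alpha_1^2$ if $s'=s$ and $t'-t\to0$. It vanishes if $|s-s'|>2h$.
- If $s$ or $t$ is interior, $\operatorname{var}Q_n(s,t)\le2\alpha_3^2$. The variance equals $\alpha_3^2$ if also $|s-t|>2h$.
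- $Q_n(s,t)$ and $Q_n(x')$ are uncorrelated if $x'$ is more than $2h$ from both $(s,t)$ and $(t,s)$ in the maximum norm.

**Step 3: the upper envelope.** Assume (S). Let $G_n(x)$ denote one of
$$S_n(t)\ \ (d=1),\qquad P_n(s,t),\qquad c_1P_n(s,t)+c_2P_n(t,s)+Q_n(s,t),$$
where $c_1,c_2\in[0,1]$ are deterministic and may depend on $n$ and $x$. In the first two cases let $\mathsf d(x)$ be $\iota_t$ and $\iota_s$, respectively. In the third, let $\mathsf d(x)=\iota_s+\iota_t$ if $|s-t|>2h$, and $\mathsf d(x)=\iota_s\iota_t$ otherwise. We claim that, uniformly on any deterministic set of polynomially many points,
$$|G_n(x)|\le\mathsf d(x)^{1/2}\lambda_n\operatorname{sd}\{G_n(x)\}+o(\rho_n)\quad\text{a.s.}\tag{4.11}$$

Fix $\delta>0$ and let $N$ run through the powers of two. Refine the classes in (S) so that $n$, $h_n$ and $\rho_n$ vary by a factor at most $1+\delta$ on each. There are still $N^{o(1)}$ classes. Choose a representative $n'$ of each, with bandwidth $h'$.

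Round $x$ to a grid of mesh $\delta h'$, except that in the second case $t$ is rounded to mesh $\delta$. Round $c_1,c_2$ to mesh $\delta$. This turns $G_n(x)$ into a sum $G'$ at stage $n'$. Over a whole class, the points with a given value of $\mathsf d$ produce $O_\delta(h'^{-\mathsf d})$ different sums $G'$. Lemma 2(b) therefore gives the bound (4.11) for $G'$.

Next we show that
$$\operatorname{sd}\{G_n(x)-G'\}\le\{\epsilon(\delta)+o(1)\}v,\qquad\epsilon(\delta)\to0\ \text{ as }\delta\to0.\tag{4.12}$$
First change the integrand. The kernel $W_x$ depends continuously in $L^2$ on the numbers $\min(x_l/h,1)$ and $\min\{(1-x_l)/h,1\}$, and on nothing else. These kernels thus form a compact set, on which translation and dilation are uniformly continuous. So (4.1) and (4.10) bound the effect as in (4.12).

Then change the stage. The covariance of two nested averages is the variance of the longer one. For $g$ of order one this gives
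$$\operatorname{var}(n\mathbb S_ng-n'\mathbb S_{n'}g)=E\operatorname{var}(g\mid X)\sum_i|N_{in1}^{-1}-N_{in'1}^{-1}|\le\delta\operatorname{var}(n\mathbb S_ng).$$
The same inequality holds for $\mathbb Q_n$, using $N_{in2}$. This proves (4.12).

The differences $G_n(x)-G'$ are regular, and their number is bounded by a power of $n$ not depending on $\delta$. By Lemma 2(a) they are $O\{\epsilon(\delta)\}\rho_n+o(\rho_n)$. Letting $\delta\downarrow0$ proves (4.11).

We deduce that
$$|S_n(x)|\le\Gamma_n(x)+o(\rho_n)\quad\text{uniformly on }[0,1]^d,\text{ a.s.}\tag{4.13}$$
By Step 1 it suffices to consider the points $x^*$. For $d=1$, this is (4.11). For $d=2$ there are four cases.

- If $\mathsf d=0$ for the full sum, then $S_n=o(\rho_n)$.
- Let $|s-t|>2h$ with only $t$, say, interior. Then $P_n(s,t)=o(\rho_n)$. Taking $(c_1,c_2)=(0,1)$ bounds the rest by $\lambda_n(\alpha_2^2+\alpha_3^2)^{1/2}+o(\rho_n)$, as required.
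- Let both points be interior, with $|s-t|>2h$ and $\alpha_1\ge\alpha_2$. In the first case of (3.4), take $c_1=c_2=1$. In the second, take $c_2=1$ and $c_1\alpha_1=(\alpha_2^2+\alpha_3^2)^{1/2}$, and bound $(1-c_1)P_n(s,t)$ separately. The total is $\lambda_n\{(1-c_1)\alpha_1+2c_1\alpha_1\}=\Gamma_n$, up to $o(\rho_n)$.
- Let both points be interior, with $|s-t|\le2h$. Then $\mathsf d=1$, $\operatorname{var}S_n\le2\sum_l\alpha_l^2+o(v^2)$ and $\alpha_1-\alpha_2=o(v)$. The bound follows from (3.4).

**Step 4: the envelope is attained locally.** This step does not use (S). Put $S_n^\circ=S_n$ for $d=1$, and
$$S_n^\circ(s,t)=\iota_sP_n(s,t)+\iota_tP_n(t,s)+Q_n(s,t)$$
for $d=2$. Let $x_n$ be deterministic points with at least one interior coordinate. Set $B_n=\lfloor\log n\rfloor$ and $k_n=\lfloor(h\log^2n)^{-1}\rfloor$.

For each interior coordinate of $x_n$, choose $B_n$ groups of $k_n$ interior points within $O(1/\log n)$ of it. Keep a noninterior coordinate fixed. Arrange that all these points are more than $2h$ apart. Form the $l$th block from the $l$th groups by taking their product, and let $\mathcal X_n$ be the union of the blocks. We claim that, for any deterministic choice of signs,
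$$\max_{x\in\mathcal X_n}\pm S_n^\circ(x)\ge\Gamma_n(x_n)-o(\rho_n)\quad\text{a.s.}\tag{4.14}$$

By Step 2, Lemma 4 applies. The expected maximum of $k$ independent standard normals is $(2\log k)^{1/2}+O(1)$, and $\log k_n\sim\log(1/h)$. This settles $d=1$.

For $d=2$ the comparison vector is
$$G_{jl}=\iota_s\alpha_1\zeta_j+\iota_t\alpha_2\zeta_l'+\alpha_3\zeta_{jl}'',\qquad j\le k_n^{\iota_s},\quad l\le k_n^{\iota_t},$$
with independent standard normals and coefficients evaluated at $x_n=(s,t)$. Let $(y_1,y_2,y_3)\ge0$ attain (3.3). Form $\lfloor k_n^{\iota_s-y_1^2}\rfloor$ disjoint sets of $\lfloor k_n^{y_1^2}\rfloor$ rows, and retain from each set the row with the largest $\zeta_j$. Treat the columns likewise, using $y_2$.

At least $k_n^{y_3^2}/4$ pairs remain. Choose the one with the largest $\zeta''_{jl}$. The pair of sets from which it comes is independent of $(\zeta,\zeta')$. Therefore
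$$E\max G_{jl}\ge(2\log k_n)^{1/2}\sum_{l=1}^3\alpha_ly_l-O(v)=\Gamma_n(x_n)-o(\rho_n),$$
and (4.14) follows.

**Step 5: conclusion.** Fix $\delta>0$. By the compact LIL, $(\bar\vartheta_n-\vartheta)/\ell_n$ is eventually within $\delta$ of a fixed finite set of continuous functions. For each $\phi$ in this set, choose $x_n$ to maximize $|\ell_n\phi|+\Gamma_n$ over $[h,1-h]^d$. Apply (4.14) with the sign of $\phi(x_n)$. On $\mathcal X_n$ we have $S_n^\circ=S_n$ and $\phi=\phi(x_n)+o(1)$. Using (4.9) and letting $\delta\downarrow0$ completes the proof of (a).

Under (S), repeat this argument with points $x_n$ that attain the supremum over $[0,1]^d$ up to $o(\rho_n)$. By (4.11), $S_n=S_n^\circ+o(\rho_n)$ on $\mathcal X_n$. If $x_n$ has no interior coordinate, use $x_n$ itself, where $\Gamma_n=0$ and $S_n=o(\rho_n)$. This proves the lower bound in (3.5). The upper bound follows from (4.9) and (4.13).

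For an arbitrary plan, every subsequence has a further subsequence with at most one term in each dyadic block. Along it, Step 3 applies with singleton classes. Hence (3.5) holds in probability.

For (c), Taylor's formula gives, uniformly and for $k\le d$,
$$\Theta_{k,h}(x)-\Theta_k(x)=\tfrac12h^2\int W_x(u)\,u^\top\nabla^2\Theta_k(x)u\,du+o(h^2).$$
The equivalent kernels do not change over $\mathcal X_n\cup\{x_n\}$. So the bias varies there by $o(h^2)=o(\rho_n)$, and it can be added to $\ell_n\phi$ in the argument above.

**Step 6: (S) cannot be omitted.** Take $d=1$, $X\equiv0$, $f\equiv1$ and standard normal $U$. For $N$ a power of two, put $k=\lfloor N^{1/10}\rfloor$ and fix $k$ disjoint subsets of $\{1,\dots,N\}$ of size $\lfloor N/k\rfloor$. For $N\le n<2N$, let $h=N^{-1/5}$. Let $m_{in}=2$ on subset number $n\bmod k$, and $m_{in}=N$ elsewhere.

Corollary 3.2(a) with $p=4$ gives (H₀) for $\rho_n=r_{n1}\asymp\Gamma_n(1/2)$. Consider $S_n(t)$ for $N\le n<N+k$ and $t$ in an interior grid of mesh $3h$. These $N^{3/10+o(1)}$ sums have asymptotically equal variances. Their correlations tend to zero, since across two stages
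$$\sum_i\min(N_{in1}^{-1},N_{in'1}^{-1})=O(1),\qquad\text{while}\qquad\sum_iN_{in1}^{-1}\sim N/(2k).$$
Divide them into $\lfloor\log N\rfloor$ equal blocks, discarding a remainder. By Lemma 4, their maximum is at least $\{\sqrt{3/2}-o(1)\}\Gamma_N(1/2)$ a.s. This contradicts (3.5). ∎

*Proof of Corollary 3.4.* If $\sigma,\varsigma>0$, the supremum of $\Gamma_n$ over the interior is of exact order $v(\log n)^{1/2}$. Parts (a) and (b) follow from Theorem 3.3(a) and the compact LIL. In (c) and (d), condition (S) holds and $\ell_n=o(v\lambda_n)$. Apply (3.3) and (3.5), with $\alpha_3=o(v)$ in (c) and $\alpha_1,\alpha_2=o(v)$ in (d). ∎

### 4.4. Proof of Theorem 3.5

Regularity now refers to the scale $\rho_n$ for $d=1$.

**Lemma 5.** *The sums $\mathbb S_ng$ with $|g|\lesssim h^{-1}A^2VV'1(T\in I)$, where $|I|=4h$, form regular families.*

*Proof.* As in Lemma 1, with the second window replaced by $[0,1]$, we have $E\xi_i^2\lesssim(n^2\nu)^{-1}$ and $E|n\xi_i|^p\lesssim1+\nu^{1-p}$. These are the bounds used there for $d=1$.

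Let $V_i^*=\sup_mm^{-1}\sum_{l\le m}V_{il}$. It lies in $L^p$ by Doob's inequality for reverse martingales. Define $V_{ij}^*\le V_i^*$ by omitting the term $l=j$. By (4.3),
$$\frac{|\xi_i|}{\rho_n}\lesssim\frac{A_i^2V_i^*}{n\rho_n}+A_i^2w_{in1}\Big(\max_{j\le m_{in}}V_{ij}V_{ij}^*+m_{in}^\eta V_i^*\Big).$$
The factors of $A_i^2V_{ij}V_{ij}^*$ are independent, so these products are stochastically dominated by one variable in $L^p$. The counting argument after (4.4) applies. ∎

*Proof of Theorem 3.5.* Let $\Delta=\widehat R-R$, also regarded as an integral operator. Replacing $\widehat M_x^{-1}$ by $M_x^{-1}$ on the right of (4.8) gives
$$\widehat C(x)-C_h(x)=(\mathbb U_n-E)g_x^\sharp+O(\rho_n'^2),\qquad g_x^\sharp=h^{-2}\mathbf K(u)\,\mathsf e^\top M_x^{-1}z\,(\mathbf Y-\theta_x^\top z).$$
Put
$$g_s^\psi=\int g_{s,t}^\sharp\psi(t)\,dt-\langle\mu,\psi\rangle g_s,\qquad S_n^\psi(s)=\mathbb S_ng_s^\psi.$$
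These sums are regular by Lemma 5. On a cell, $M_x$ and $b_x$ vary by $O(h^2n^{-4})$. The majorant argument of Lemma 3 therefore gives $S_n^\psi(s)=S_n^\psi(s^*)+o(\rho_n)$. By Lemma 2(a), $\|S_n^\psi\|=O(\rho_n)$.

For a fixed bounded $\phi$, the averages $\int S_n^\psi\phi$ and $\int(\mathbb S_ng_t)\phi(t)\,dt$ are regular, with variance $O(hv_{n1}^2)$. They are $o(\rho_n)$ by Lemma 2(a). Arguing as for (4.9), we obtain
$$\Delta\psi=(\bar R_n-R)\psi+S_n^\psi+o(\rho_n)+O(h^2+\rho_n'^2).\tag{4.15}$$

Let $\mathcal P$ equal $(\omega-R)^{-1}$ on $\psi^\perp$ and zero on $\psi$. Then $\mathcal P=\omega^{-1}I+\mathcal T$, where
$$(\mathcal T\phi)(s)=\omega^{-1}\langle\mathcal PR(s,\cdot)-\psi(s)\psi,\ \phi\rangle.$$
The functions in the first slot form a compact subset of $L^2$. Hence $\mathcal P$ is bounded in the supremum norm. Approximating this compact set by finitely many bounded functions gives $\|\mathcal TS_n^\psi\|=o(\rho_n)$.

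Write $\widehat\psi=c\psi+\chi$ with $\chi\perp\psi$ and $c\ge0$, and let $\widehat\omega$ be the eigenvalue of $\widehat\psi$. The eigenvalue equation gives
$$\chi=c\mathcal P\Delta\psi+\mathcal P(\Delta-\widehat\omega+\omega)\chi.$$
Here $|\widehat\omega-\omega|\le\|\Delta\|\to0$ and $1-c\le\|\chi\|^2$. So $\widehat\psi-\psi=\mathcal P\Delta\psi+o(\|\Delta\psi\|)$. The same expansion holds for $\bar\psi_n$, and shows that $(\bar\psi_n-\psi)/\ell_n$ approaches a deterministic compact set of continuous functions. With (4.15),
$$\widehat\psi-\psi=(\bar\psi_n-\psi)+\omega^{-1}S_n^\psi+o(\rho_n)+O(h^2+\rho_n'^2).\tag{4.16}$$
This proves the rate.

Finally, up to a uniform $L^2$ error $o(h^{-1/2})$,
$$g_s^\psi=\frac{W_s\{(T-s)/h\}}{hf(s)}\big[H_s-\langle\mu,\psi\rangle\{Z(s)+U\}\big].$$
Values of $T'$ within $2h$ of an endpoint contribute only $O(1)$ to the squared norm. Given $(X,U)$, the bracket has mean $\{X(s)+U\}\langle Z,\psi\rangle-\omega\psi(s)$ and variance $\operatorname{var}(H_s\mid X,U)$. The projection $(g_s^\psi)_{(2)}$ has bounded $L^2$ norm, and the expectation involving $\dagger$ in (4.1) is $O(1)$.

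Thus, up to $o(v_{n1}^2)$, the process $\omega^{-1}S_n^\psi$ has variance $\Gamma_n^\psi(s)^2/\lambda_n^2$ at interior points and is uncorrelated at distances above $2h$. Under (S), the displayed approximation gives (4.12) for each Hoeffding component. These are the properties used in Steps 3–5 for $d=1$. Applying those steps to (4.16) proves the formula. ∎
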